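\documentclass[11pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide,labelindent=0pt,label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eper}{e_{\mathrm{per}}}
\newcommand{\eop}{e_{\mathrm{open}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcosh}{arcosh}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
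\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Ground state energy for the free parafermion chain\\ with periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ground state energy per site of Baxter's non-Hermitian $\Z_N$ chain with periodic boundary conditions, for every $N\ge3$ and every field $\lambda>0$. The ground state energy is real at every length. Its thermodynamic limit is given by a one-dimensional obstacle problem, and is the same for every positive strength of the bond that closes the ring. We obtain a necessary and sufficient condition for this limit to differ from the free parafermion value of the open chain. At the self-dual point the two values differ for every $N\ge3$, and we express the periodic one through hypergeometric functions. This proves the anomalous bulk energy found numerically by Alcaraz and Batchelor.
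\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

Baxter's $\Z_N$ chain, also called the free parafermion chain, is the spin Hamiltonian
\begin{equation}\label{eq:H}
H_L(\lambda,a)=-\sum_{j=1}^{L-1}\sigma_j\sigma_{j+1}^{-1}-a\,\sigma_L\sigma_1^{-1}-\lambda\sum_{j=1}^L\tau_j\,,
\end{equation}
where $\sigma_j$ and $\tau_j$ are the $N\times N$ clock and shift matrices at site $j$. The chain is open when $a=0$ and periodic when $a=1$. For $N=2$ it is the transverse field Ising chain, and by the variational principle one bond cannot change the ground state energy per site. For $N\ge3$ the Hamiltonian is not Hermitian and this argument is unavailable. We compute the ground state energy per site of the periodic chain and decide when it differs from that of the open chain.

\medskip

The open chain was introduced by Baxter~\cite{Baxter1989}. Its eigenvalues are the sums $-\sum_{j}\omega^{n_j}\eps_j$, where $\omega=e^{2\pi i/N}$, the $n_j\in\Z_N$ are arbitrary and the $\eps_j$ are explicit positive numbers. Derivations appear in~\cite{Baxter2004,Fendley2014,AuYangPerk2014}, and Fendley~\cite{Fendley2014} explained this spectrum in terms of free parafermions. The ground state energy per site converges to $-\eop(\lambda)$, where
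\begin{equation}\label{eq:eopen}
\eop(\lambda)=\frac1\pi\int_0^\pi\eps(p)\,dp,\qquad
\eps(p)=\bigl(1+\lambda^N+2\lambda^{N/2}\cos p\bigr)^{1/N}\,;
\end{equation}
see~\cite{Baxter1989,ABL2017} and the review~\cite{BHL2023}.

This solution does not extend to the ring. Alcaraz and Batchelor~\cite{AB2018} diagonalized short rings at $\lambda=1$ and made three observations. First, the ground state energy is real, a fact for which they note that a proof is missing. Second, the energy per site extrapolates to a value well below $-\eop(1)$. Third, the extrapolated value appears to be the same for all $a\ne0$. The sensitivity to the closing bond has recently been studied as a non-Hermitian skin effect by Feng and Chen~\cite{FengChen2026}. To our knowledge, no formula for the periodic energy density was known, and neither its existence nor its difference from~\eqref{eq:eopen} had been proved.

\paragraph{Setting.}
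Let $N\ge3$, $L\ge2$, $\lambda>0$ and $a\in\C$. On $\C^N$, with basis $(|n\rangle)_{n\in\Z_N}$, set $\sigma|n\rangle=\omega^n|n\rangle$ and $\tau|n\rangle=|n+1\rangle$, so that $\sigma\tau=\omega\tau\sigma$. The operator~\eqref{eq:H} acts on $(\C^N)^{\otimes L}$, and its ground state energy is
\begin{equation*}
E_L(\lambda,a)=\min\bigl\{\re E:\ E\text{ is an eigenvalue of }H_L(\lambda,a)\bigr\}\,.
\end{equation*}

\paragraph{The obstacle problem.}
Put $\gamma=\pi/N$ and, for $s\in\R$,
\begin{equation}\label{eq:mu-K}
\mu(s)=\arcosh\frac{\lambda^{N/2}+\lambda^{-N/2}+e^{Ns}}2,\qquad
K(s)=\frac1{2\pi}\,\frac{\sin2\gamma}{\cosh s-\cos2\gamma}\,.
\end{equation}
The kernel $K$ is positive and has mass $1-2/N$. By Lemma~\ref{lem:obstacle}, there is exactly one continuous function $V$ such that $V-\mu$ is bounded and
\begin{equation}\label{eq:obstacle}
V=\max\{\mu,\ K*V\}\,.
\end{equation}
It coincides with $\mu$ for large $s$. We define
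\begin{equation}\label{eq:eper}
\eper(\lambda)=\eop(\lambda)+\frac{\sqrt\lambda\,\sin\gamma}{\pi}\int_\R\bigl(V(s)-\mu(s)\bigr)e^s\,ds\,.
\end{equation}

\paragraph{Main results.}
We begin with two properties of finite rings.

\begin{mainthm}\label{thm:real}
For every $L\ge2$ and $a\ge0$, the real number $E_L(\lambda,a)$ is an eigenvalue of $H_L(\lambda,a)$. The sequence $E_L(\lambda,1)/L$ is nondecreasing in $L$.
\end{mainthm}

Theorem~\ref{thm:real} is contained in Proposition~\ref{prop:real}. Our principal result identifies the limit of this sequence.

\begin{mainthm}\label{thm:energy}
Let $N\ge3$ and $\lambda>0$.
\begin{enumerate}
\item There is a constant $C$ such that, for all $L\ge2$,
\begin{equation*}
-L\,\eper(\lambda)-C\le E_L(\lambda,1)\le-L\,\eper(\lambda)\,.
\end{equation*}
\item For every $a>0$, the sequence $E_L(\lambda,a)+L\,\eper(\lambda)$ is bounded.
\item For Lebesgue-almost every $a<0$, $E_L(\lambda,a)/L\to-\eper(\lambda)$ as $L\to\infty$.
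\end{enumerate}
\end{mainthm}

The proof is completed in Subsection~\ref{sec:proof-energy}. Part (iii) does not cover any prescribed negative value, such as $a=-1$. We also do not determine the finite-size and gap exponents estimated in~\cite{AB2018}. The next theorem compares the ring with the open chain.

\begin{mainthm}\label{thm:anomaly}
One always has $\eper(\lambda)\ge\eop(\lambda)$. The inequality is strict if and only if
\begin{equation}\label{eq:criterion}
\inf_{\rho>0}\ \frac1\pi\int_0^\pi\log\bigl(\rho^2-2\rho\,\eps(p)\cos\gamma+\eps(p)^2\bigr)\,dp<\log\lambda\,.
\end{equation}
With $\ell=\min\{\lambda,1/\lambda\}$, it is an equality if $\ell\le\sin^2(\pi/N)$, and it is strict if $\ell\ge\sin^2(\pi/N)+\ell^N/4$. In particular, $\eper(1)>\eop(1)$ for every $N\ge3$.
\end{mainthm}

Theorem~\ref{thm:anomaly} is proved in Subsection~\ref{sec:anomaly}. At $\lambda=1$ the obstacle problem can be solved explicitly. For $k\ge0$ and small $w>0$, let
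\begin{equation}\label{eq:series}
\begin{gathered}
c_k=\frac{(Nk)!\,((N-1)k)!\,(2k)!}{(2(N-1)k)!\,(k!)^3}\,,\\
J(w)=\log w+\sum_{k\ge1}\frac{c_k}{k}(-w)^k,\qquad
F(w)=\sum_{k\ge0}\frac{c_k}{1-Nk}(-w)^k\,.
\end{gathered}
\end{equation}

\begin{mainthm}\label{thm:selfdual}
The functions $J$ and $F$ continue analytically along $(0,\infty)$, and $J$ has exactly one zero $w_*$ there. Moreover,
\begin{equation}\label{eq:selfdual}
\eper(1)=\frac{2\,\Gamma(2-2/N)}{\Gamma(1-1/N)^2}\;w_*^{-1/N}F(w_*)\,.
\end{equation}
\end{mainthm}

Formula~\eqref{eq:selfdual} reproduces the extrapolations of~\cite{AB2018}; see Table~\ref{tab:values}.

\paragraph{Proof strategy and relation to the literature.}
Theorem~\ref{thm:real} comes from the transfer matrix in the space direction~\cite{Suzuki1985}. It is positive semidefinite although $H_L$ is not Hermitian, which is a form of reflection positivity~\cite{FILS1978}. For Theorem~\ref{thm:energy} we use the functional relation of the $\tau_2$ model. This relation is known from the work of Bazhanov and Stroganov~\cite{BS1990}, Baxter, Bazhanov and Perk~\cite{BBP1990} and Tarasov~\cite{Tarasov1992}; see also~\cite{Baxter2004,GIPS2006}. We rederive it because our argument depends on its phases.

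Equation~\eqref{eq:obstacle} has the form of a zero temperature Yang--Yang equation~\cite{YangYang1969}, and related equations describe the Toda chain~\cite{KT2010}. Passing from a functional relation to such an equation usually requires a hypothesis on the zeros of the ground state eigenvalue. We replace this hypothesis by two arguments. An inequality valid for all polynomials, Lemma~\ref{lem:factor}, makes every eigenvalue a subsolution of~\eqref{eq:obstacle}. A continuation in $\lambda$ with a parity count then produces one eigenvalue that is also a supersolution. Finally, \eqref{eq:obstacle} is the equation of an optimal stopping problem. At $\lambda=1$ we solve it by the Wiener--Hopf method of~\cite{DLT1972,NS2007}, using log-concavity as in~\cite{HLY2014}.

\paragraph{Organization.}
Section~\ref{sec:real} proves Theorem~\ref{thm:real}. Section~\ref{sec:transfer} introduces the commuting transfer matrices and derives their functional relation. Section~\ref{sec:bounds} contains the two matching bounds and the comparison with the open chain. Section~\ref{sec:selfdual} treats the self-dual point.

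\paragraph{Conventions.}
We write $\alpha_L(\lambda,a)=-E_L(\lambda,a)$ for the largest real part of an eigenvalue of $-H_L(\lambda,a)$. The words upper and lower bound refer to $\alpha_L$. Constants $C,c>0$ may depend on $N$, on $\lambda$ and on a bound for $|a|$, but never on $L$ or on the eigenvalue considered. We set $\kappa=1-2/N$, $q=\omega^{-1}$ and $x^\pm=\max\{\pm x,0\}$.

\section{Reality and monotonicity of the ground state energy}\label{sec:real}

We first prove three inequalities for the partition function $Z_L(\beta,a)=\tr e^{-\beta H_L(\lambda,a)}$, $\beta>0$. We then let $\beta$ tend to infinity.

\begin{lem}\label{lem:Z}
For $a\ge0$ one has $Z_L(\beta,a)\ge0$. For $a>0$,
\begin{equation}\label{eq:Z}
Z_{L+1}(\beta,1)^{\frac1{L+1}}\le Z_L(\beta,1)^{\frac1L},\qquad
Z_L(\beta,1)^2\le Z_L(\beta,a)\,Z_L(\beta,1/a)\,.
\end{equation}
\end{lem}

\begin{proof}
For $M\ge1$ and $\mathbf n,\mathbf n'\in\Z_N^M$, with $n_{M+1}=n_1$, put
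\begin{equation*}
m(\mathbf n)=\prod_{l=1}^M\langle n_l|e^{\beta\lambda\tau/M}|n_{l+1}\rangle\ge0,\qquad
G_a(\mathbf n,\mathbf n')=\sqrt{m(\mathbf n)m(\mathbf n')}\,
\exp\Bigl(\frac{a\beta}M\sum_{l=1}^M\omega^{n_l-n'_l}\Bigr)\,.
\end{equation*}
The bond terms of~\eqref{eq:H} are diagonal, so the Lie product formula gives
\begin{equation*}
Z_L(\beta,a)=\lim_{M\to\infty}\tr\bigl(G_1^{L-1}G_a\bigr)\,.
\end{equation*}
The sum in the exponent is a Gram matrix. By the Schur product theorem, $G_a$ is a power series in $a$ with positive semidefinite coefficients. In particular $G_1$ is positive semidefinite, and $(\tr G_1^L)^{1/L}$ is nonincreasing in $L$. It also follows that $\tr(G_1^{L-1}G_a)$ is a power series in $a$ with nonnegative coefficients. This gives nonnegativity and, by Cauchy--Schwarz, the second inequality in~\eqref{eq:Z}.
\end{proof}

\begin{prop}\label{prop:real}
For $a\ge0$, the number $\alpha_L(\lambda,a)$ is an eigenvalue of $-H_L(\lambda,a)$. The sequence $\alpha_L(\lambda,1)/L$ is nonincreasing, and for $a>0$,
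\begin{equation}\label{eq:convex}
2\alpha_L(\lambda,1)\le\alpha_L(\lambda,a)+\alpha_L(\lambda,1/a)\,.
\end{equation}
\end{prop}

\begin{proof}
Write $\alpha=\alpha_L(\lambda,a)$. Let $\alpha+i\theta_j$ be the distinct eigenvalues of $-H_L$ with real part $\alpha$, and let $d_j\ge1$ be their multiplicities. As $\beta\to\infty$,
\begin{equation*}
e^{-\beta\alpha}Z_L(\beta,a)=g(\beta)+o(1),\qquad g(\beta)=\sum_jd_je^{i\theta_j\beta}\,.
\end{equation*}
The average of $|g|^2$ over $[0,T]$ tends to $\sum d_j^2>0$. Since $g$ is bounded, the average of $|g|$ stays bounded away from zero. Hence
\begin{equation}\label{eq:limsup}
\alpha_L(\lambda,a)=\limsup_{\beta\to\infty}\beta^{-1}\log Z_L(\beta,a)\,.
\end{equation}
Since $Z_L\ge0$, we have $g-|g|\to0$. The average of $g$ therefore has a positive limit, which forces some $\theta_j$ to vanish. The two inequalities follow from~\eqref{eq:Z} and~\eqref{eq:limsup}.
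\end{proof}

\section{The transfer matrix and its functional relation}\label{sec:transfer}

We place $H_L$ in a commuting family and derive the polynomial identity satisfied by its joint eigenvalues. The value $\lambda=0$ is allowed in this section.

\subsection{The commuting family}

Let $U=\C^2$, with basis $e_0,e_1$. Define the following matrices on $U$, and their trace over $U$:
\begin{equation*}
\cL(x)=\begin{pmatrix}1+\lambda x\tau&x\sigma\\ \sigma^{-1}&x\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad
\sft(x)=\tr_U\bigl(\cL_1(x)\cdots\cL_L(x)D\bigr)\,.
\end{equation*}
Here the entries of $\cL_j$ act at site $j$. Set $h_{2j-1}=\lambda\tau_j$, $h_{2j}=\sigma_j\sigma_{j+1}^{-1}$ for $j<L$, and $h_{2L}=a\sigma_L\sigma_1^{-1}$. Call a subset of a cyclic group \emph{sparse} if it contains no two consecutive elements. Expanding the trace gives
\begin{equation}\label{eq:t-expansion}
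\sft(x)=\sum_{A\subset\Z_{2L}\text{ sparse}}x^{|A|}\prod_{i\in A}h_i
=1-xH_L+\dots+x^L\bigl(a+\lambda^L\Omega\bigr),\qquad\Omega=\prod_{j=1}^L\tau_j\,.
\end{equation}
The unitary operator $\Omega$ commutes with every $h_i$.

In a tensor product of such matrices, the operator entries are multiplied in the order written. Using $\tau\sigma=q\sigma\tau$ and ordering the basis of $U\otimes U$ as $00,01,10,11$, we find that $\cL(x)\otimes\cL(x')$ equals
\begin{equation}\label{eq:LL}
\begin{pmatrix}
(1+\lambda x\tau)(1+\lambda x'\tau)&\sigma(x'+q\lambda xx'\tau)&\sigma(x+\lambda xx'\tau)&xx'\sigma^2\\
\sigma^{-1}(1+q^{-1}\lambda x\tau)&x'+\lambda xx'\tau&x&xx'\sigma\\
\sigma^{-1}(1+\lambda x'\tau)&x'&x+\lambda xx'\tau&xx'\sigma\\
\sigma^{-2}&x'\sigma^{-1}&x\sigma^{-1}&xx'
\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:commute}
For all $x,x'\in\C$, $\sft(x)\sft(x')=\sft(x')\sft(x)$.
\end{lem}

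\begin{proof}
Let $x'$ be close to $x\ne0$. The matrix
\begin{equation*}
R_0=\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{x'-x}{x-qx'}\begin{pmatrix}1&-1\\-q&q\end{pmatrix}
\end{equation*}
is invertible and satisfies
\begin{equation*}
(x,x')R_0=(x',x),\quad(q,1)R_0=(q,1),\quad
R_0\binom11=\binom11,\quad R_0\binom{x}{qx'}=\binom{x'}{qx}\,.
\end{equation*}
By~\eqref{eq:LL}, these identities show that $R=\diag(1,R_0,1)$ satisfies $R\,(\cL(x)\otimes\cL(x'))=(\cL(x')\otimes\cL(x))\,R$. The matrix $R$ also commutes with $D\otimes D$. Multiplying over the sites and taking the trace proves the claim on an open set of pairs $(x,x')$, and hence for all pairs.
\end{proof}

The operators $\sft(x)$ and $\Omega$ can thus be triangularized simultaneously. A \emph{joint eigenvalue} is a pair $(t,\chi)$ of corresponding diagonal entries. Here $|\chi|=1$, and $t$ is a polynomial that we write as
\begin{equation}\label{eq:zeta}
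t(x)=\prod_{i=1}^L(1+x\zeta_i),\qquad\zeta_i\in\C\,.
\end{equation}
By~\eqref{eq:t-expansion}, the eigenvalues of $-H_L$ are the numbers $t'(0)=\sum_i\zeta_i$. For $a=1$, let $\cS_\lambda$ be the multiset of polynomials $t$ that occur on the subspace $\{\Omega=1\}$. Each has degree $L$ and leading coefficient $1+\lambda^L$.

\begin{lem}\label{lem:symmetry}
Let $a=1$.
\begin{enumerate}
\item The multiset $\cS_\lambda$ depends continuously on $\lambda\ge0$ and is invariant under complex conjugation of the coefficients.
\item For $\lambda>0$, the operators $H_L(\lambda,1)$ and $\lambda H_L(1/\lambda,1)$ have the same spectrum on $\{\Omega=1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Denote the coefficients of $\sft$ and $t$ by $\sft^{[k]}$ and $t^{[k]}$. On $\{\Omega=1\}$,
\begin{equation*}
\det\Bigl(X_0-\sum_{k\ge1}X_k\sft^{[k]}\Bigr)=\prod_{t\in\cS_\lambda}\Bigl(X_0-\sum_{k\ge1}X_kt^{[k]}\Bigr)\,.
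\end{equation*}
The left side is continuous in $\lambda$ and the $t^{[k]}$ are locally bounded, so unique factorization gives continuity. Complex conjugation in the basis $|n\rangle$, followed by the reflection $j\mapsto L+1-j$ of the sites, sends $h_i$ to $h_{2L-i}$. This antilinear symmetry fixes $\Omega$ and every $\sft^{[k]}$, which gives the invariance.

(ii) Let $g_{2j-1}=\tau_j$ and $g_{2j}=\sigma_j\sigma_{j+1}^{-1}$, with cyclic indices. On $\{\Omega=1\}$ they satisfy $g_{i+1}g_i=\omega g_ig_{i+1}$, $g_i^N=1$ and $\prod_jg_{2j}=\prod_jg_{2j-1}=1$, and nonadjacent generators commute. These relations are invariant under $i\mapsto i+1$. They also determine the trace of every word. Indeed, a word that fails to commute with some $g_i$ has trace zero. In any other word the total exponents satisfy $m_{i-1}\equiv m_{i+1}$ modulo $N$ for all $i$, and the relations reduce it to a scalar. Hence all powers of the two operators have equal traces.
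\end{proof}

\subsection{The functional relation}

For $u\in\C$ and $y=(y_k)_{k\in\Z_N}$, set
\begin{equation*}
W(u)=\begin{pmatrix}1+\lambda^Nu&u\\1&u\end{pmatrix},\quad
P(u)=\tr\bigl(W(u)^LD^N\bigr),\quad
I(y)=\sum_{A\subset\Z_N\text{ sparse}}\ \prod_{k\in A}(-y_k)\,.
\end{equation*}

\begin{prop}\label{prop:functional}
Let $(t,\chi)$ be a joint eigenvalue, let $x_0\in\C$ and put $x_k=\omega^kx_0$. If $t(x_k)\ne0$ for all $k$, then
\begin{equation}\label{eq:functional}
I(y)\prod_{k\in\Z_N}t(x_k)=P\bigl(-(-x_0)^N\bigr),\qquad\text{where}\quad
y_k=\frac{a\chi\,(\lambda x_{k-1}x_k)^L}{t(x_{k-1})\,t(x_k)}\,.
\end{equation}
\end{prop}

\begin{proof}
Put $z(x)=a(q\lambda x^2)^L\Omega$ and $\cL^{(n)}(x)=\cL(x)\otimes\cL(qx)\otimes\dots\otimes\cL(q^{n-1}x)$.

\emph{Step 1: fusion.} Let $v=e_0\otimes e_1-q\,e_1\otimes e_0$. By~\eqref{eq:LL},
\begin{equation}\label{eq:qdet}
\cL^{(2)}(x)\,v=q\lambda x^2\tau\,v,\qquad(D\otimes D)\,v=av\,.
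\end{equation}
Consequently $\cL^{(n)}(x)$ and $D^{\otimes n}$ act on the quotient $U_n$ of $U^{\otimes n}$ by the subspaces $U^{\otimes i}\otimes v\otimes U^{\otimes(n-2-i)}$. This quotient is the part of degree $n$ of the algebra with relation $e_0e_1=qe_1e_0$, and it has the basis $e_1^ie_0^{n-i}$, $0\le i\le n$. Define
\begin{equation*}
\sft_n(x)=\tr_{U_n}\bigl(\cL^{(n)}_1(x)\cdots\cL^{(n)}_L(x)D^{\otimes n}\bigr),\qquad\sft_0=1\,.
\end{equation*}
The kernel of the multiplication map $U_n\otimes U\to U_{n+1}$ is the image of $U_{n-1}\otimes v$. Both have dimension $n$, so they are isomorphic. Additivity of the trace and~\eqref{eq:qdet} give
\begin{equation}\label{eq:fusion}
\sft_{n+1}(x)=\sft_n(x)\,\sft(q^nx)-\sft_{n-1}(x)\,z(q^{n-1}x),\qquad n\ge1\,.
\end{equation}

\emph{Step 2: truncation.} Let $X=e_0+\sigma^{-1}e_1$ and $Y=\lambda x\tau e_0$. The element $X$ commutes with $Y$ and with $\sigma$. Since $\cL(q^kx)e_0=X+q^kY$ and $\cL(q^kx)e_1=q^kx\sigma X$,
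\begin{equation}\label{eq:action}
\cL^{(n)}(x)\,e_1^ie_0^{n-i}=q^{\binom i2}x^i\sigma^i\,X^i\prod_{k=i}^{n-1}(X+q^kY)\,.
\end{equation}
The $q$-binomial theorem gives $X^m=\sum_j\binom mj_q\sigma^{-j}e_1^je_0^{m-j}$, and in particular $X^N=e_0^N+e_1^N$. With $u=-(-x)^N$, it follows that
\begin{equation*}
\cL^{(N)}(x)\,e_0^N=(1+\lambda^Nu)e_0^N+e_1^N,\qquad
\cL^{(N)}(x)\,e_1^N=u\,(e_0^N+e_1^N)\,.
\end{equation*}
The span of $e_0^N$ and $e_1^N$ is therefore invariant, and it contributes $P(u)$ to $\sft_N(x)$.

This span is the kernel of the surjection $\Phi:U_N\to U_{N-2}$ defined by
\begin{equation*}
\Phi(e_1^ie_0^{N-i})=(1-q^i)\,e_1^{i-1}e_0^{N-1-i}\,.
\end{equation*}
From $(1-q^j)\binom mj_q=(1-q^m)\binom{m-1}{j-1}_q$ we obtain, for $0<m<N$,
\begin{equation*}
\Phi(X^mY^{N-m})=(1-q^m)\,\sigma^{-1}X^{m-1}Y^{N-1-m}\,\lambda x\tau\,,
\end{equation*}
while $\Phi(X^N)=\Phi(Y^N)=0$. Thus $\Phi$ sends a homogeneous polynomial $G(X,Y)$ of degree $N$ to $\sigma^{-1}\widetilde G(X,Y)\,\lambda x\tau$, where $\widetilde G=(G(X,Y)-G(qX,Y))/(XY)$. For $0<i<N$ and $G=X^i\prod_{k=i}^{N-1}(X+q^kY)$,
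\begin{equation*}
\widetilde G=q^{-1}(1-q^i)\,X^{i-1}\prod_{k=i}^{N-2}(X+q^kY)\,.
\end{equation*}
Comparison with~\eqref{eq:action} yields $\Phi\,\cL^{(N)}(x)=\cL^{(N-2)}(qx)\,\Phi\;q^{-1}\lambda x^2\tau$. Also $\Phi D^{\otimes N}=aD^{\otimes(N-2)}\Phi$. Hence
\begin{equation}\label{eq:truncation}
\sft_N(x)-\sft_{N-2}(qx)\,z(q^{-1}x)=P(u)\,.
\end{equation}

\emph{Step 3: summation over matchings.} By~\eqref{eq:fusion}, $\sft_n(x)$ is a sum over the matchings of the path $0,\dots,n-1$. An unmatched vertex $k$ has weight $\sft(q^kx)$ and an edge $\{k,k+1\}$ has weight $-z(q^kx)$. The left side of~\eqref{eq:truncation} is the same sum for the cycle $\Z_N$. We take $x=x_0$, pass to diagonal entries and divide by $\prod_kt(x_k)$. This gives~\eqref{eq:functional}.
\end{proof}

\section{Upper and lower bounds for the ground state energy}\label{sec:bounds}

We use~\eqref{eq:functional} on the rays where the argument of $P$ is positive. Throughout this section,
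\begin{equation}\label{eq:rays}
r=\lambda^{-1/2}e^{-s},\qquad x_k=-r\,e^{i(2k+1)\gamma},\qquad s\in\R,\ k\in\Z_N\,,
\end{equation}
and convolutions are taken in the variable $s$. Then $x_{-1}=\overline{x_0}$, $-(-x_0)^N=r^N$ and $\prod_k(1+x_k\zeta)=1+r^N\zeta^N$. We need the classical integrals
\begin{equation}\label{eq:integrals}
\int_\R K(s)e^{zs}\,ds=\frac{\sin((\pi-2\gamma)z)}{\sin\pi z},\qquad
\int_0^\infty\log|1+re^{i\vartheta}|\,\frac{dr}{r^{1+z}}=\frac{\pi\cos\vartheta z}{z\sin\pi z}\,.
\end{equation}
The first holds for $|\re z|<1$, and the second for $0<\re z<1$ and $|\vartheta|\le\pi$. In particular $\int K=\kappa$ and
\begin{equation}\label{eq:symbol}
1-\int_\R K(s)e^{zs}\,ds=\frac{2\cos((\pi-\gamma)z)\,\sin\gamma z}{\sin\pi z}\,.
\end{equation}

\subsection{The obstacle problem}

Put $f=K*\mu-\mu$. The function $\mu$ is $N$-Lipschitz and $\mu(s)\ge Ns^+$. Therefore $K*\mu\le\kappa\mu+C$, and
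\begin{equation}\label{eq:f-bound}
f(s)\le C-2s^+\,,
\end{equation}
where $C$ depends only on $N$. In terms of $\varphi=V-\mu$, equation~\eqref{eq:obstacle} reads
\begin{equation}\label{eq:phi}
\varphi=(f+K*\varphi)^+\,.
\end{equation}

\begin{lem}\label{lem:obstacle}
Equation~\eqref{eq:phi} has a unique bounded continuous solution. It vanishes for large $s$, and $\eper(\lambda)$ is continuous in $\lambda$. Moreover, let $b\ge0$ and let $\psi:\R\to[-\infty,\infty)$ be a function with $K*|\psi|<\infty$.
\begin{enumerate}
\item If $\psi$ is bounded above and $\psi\le(Lf+K*\psi)^++b$, then $\psi\le L\varphi+Nb/2$.
\item If $\psi$ is bounded below and $\psi\ge(Lf+K*\psi)^+-b$, then $\psi\ge L\varphi-Nb/2$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:f-bound}, the right side of~\eqref{eq:phi} is a contraction of ratio $\kappa$ on the bounded continuous functions. The same bound shows that the fixed point is bounded and vanishes for large $s$, uniformly in $\lambda$. Since $\arcosh$ is uniformly continuous, $\mu$ depends continuously on $\lambda$ in the uniform distance. So do $f$ and $\varphi$, and $\eper$ is continuous.

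For (i), let $M=\sup(\psi-L\varphi)^+<\infty$. Then $\psi\le(Lf+LK*\varphi+\kappa M)^++b\le L\varphi+\kappa M+b$. Hence $M\le\kappa M+b$, that is, $M\le Nb/2$. Part (ii) follows in the same way with $M=\sup(L\varphi-\psi)^+$.
\end{proof}

\subsection{An inequality for polynomials}

The next lemma controls a product of two neighboring values of a polynomial by the product of all $N$ values. It is the reason why no information on the zeros is needed in the upper bound.

\begin{lem}\label{lem:factor}
Let $\zeta\in\C$ and $\Sigma_\zeta(s)=\log|1+r^N\zeta^N|$. For all $k\in\Z_N$ and $s\in\R$,
\begin{align}
\log\bigl|(1+x_{k-1}\zeta)(1+x_k\zeta)\bigr|&\ge\Sigma_\zeta(s)-K*\Sigma_\zeta(s)\,,\label{eq:factor-pair}\\
\re\zeta&\le\frac{\sqrt\lambda\,\sin\gamma}{\pi}\int_\R\Sigma_\zeta(s)\,e^s\,ds\,.\label{eq:factor-energy}
\end{align}
If $\zeta=0$ or $|\arg\zeta|\le\gamma$, then~\eqref{eq:factor-energy} is an equality, and so is~\eqref{eq:factor-pair} for $k=0$.
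\end{lem}

\begin{proof}
The case $\zeta=0$ is trivial. Suppose that $\zeta=|\zeta|e^{i\phi}$ with $|\phi|\le\gamma$. A change of variables in~\eqref{eq:integrals} gives
\begin{equation}\label{eq:mellin-sigma}
\int_0^\infty\log|1+r^N\zeta^N|\,\frac{dr}{r^{1+z}}=|\zeta|^z\,\frac{\pi\cos\phi z}{z\sin\gamma z},\qquad0<\re z<N\,.
\end{equation}
At $z=1$ this is equality in~\eqref{eq:factor-energy}. The numbers $x_0\zeta$ and $x_{-1}\zeta$ have arguments $\phi-(\pi-\gamma)$ and $\phi+(\pi-\gamma)$, both in $[-\pi,\pi]$. Hence, for $0<\re z<1$,
\begin{equation*}
\int_0^\infty\log\bigl|(1+x_{-1}\zeta)(1+x_0\zeta)\bigr|\,\frac{dr}{r^{1+z}}
=|\zeta|^z\,\frac{2\pi\cos((\pi-\gamma)z)\cos\phi z}{z\sin\pi z}\,.
\end{equation*}
This is the product of~\eqref{eq:symbol} and~\eqref{eq:mellin-sigma}. By uniqueness of the Mellin transform, \eqref{eq:factor-pair} with $k=0$ is an equality for almost every $s$. Both sides are continuous with values in $[-\infty,\infty)$, so equality holds for every $s$.

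For such $\zeta$, the modulus $|1+x_k\zeta|=\bigl|1-r|\zeta|e^{i(\phi+(2k+1)\gamma)}\bigr|$ increases with the distance of $\phi+(2k+1)\gamma$ from $2\pi\Z$. This distance is at most $2\gamma$ for $k\in\{-1,0\}$ and at least $2\gamma$ for the other $k$. The indices $-1$ and $0$ thus give the two smallest moduli, which proves~\eqref{eq:factor-pair} for all $k$.

A general $\zeta$ equals $\omega^j\zeta'$ with $|\arg\zeta'|\le\gamma$. Then $\Sigma_\zeta=\Sigma_{\zeta'}$, $x_k\zeta=x_{k+j}\zeta'$ and $\re\zeta\le\re\zeta'$. Both inequalities follow from those for $\zeta'$.
\end{proof}

Write $\langle\cdot\rangle$ for the average over $p\in[0,\pi]$. Since $1+r^N\eps(p)^N=e^{-Ns}(2\cosh\mu+2\cos p)$, we have $\langle\Sigma_{\eps(p)}\rangle=\mu-Ns$. Averaging the two equalities of Lemma~\ref{lem:factor} over $\zeta=\eps(p)$, and using that $K$ is even, we obtain
\begin{align}
\eop(\lambda)&=\frac{\sqrt\lambda\,\sin\gamma}\pi\int_\R(\mu(s)-Ns)\,e^s\,ds\,,\label{eq:eopen-mu}\\
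f(s)&=\log\lambda-\bigl\langle\log(\rho^2-2\rho\,\eps\cos\gamma+\eps^2)\bigr\rangle,\qquad\rho=1/r\,.\label{eq:f}
\end{align}

Now let $(t,\chi)$ be a joint eigenvalue, and define
\begin{equation}\label{eq:psi}
\Pi=\prod_{k\in\Z_N}t(x_k)=\prod_{i=1}^L(1+r^N\zeta_i^N),\qquad
\Lambda=e^{\mu-Ns},\qquad\psi=\log\frac{|\Pi|}{\Lambda^L}\,.
\end{equation}
The function $\psi$ is bounded above, because $\Lambda\ge\max\{1,e^{-Ns}\}$. The numerator of $y_k$ in~\eqref{eq:functional} has modulus $|a|e^{-2Ls}$, and
\begin{equation*}
\log|\Pi|-K*\log|\Pi|=\psi-K*\psi-Lf-2Ls\,.
\end{equation*}
Summing Lemma~\ref{lem:factor} over the $\zeta_i$ and using~\eqref{eq:eopen-mu} therefore gives
\begin{align}
|y_k|&\le|a|\exp\bigl(Lf+K*\psi-\psi\bigr)\qquad\text{wherever }\Pi\ne0\,,\label{eq:y-bound}\\
\re t'(0)&\le L\,\eop(\lambda)+\frac{\sqrt\lambda\,\sin\gamma}\pi\int_\R\psi(s)\,e^s\,ds\,.\label{eq:E-bound}
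\end{align}
If $|\arg\zeta_i|\le\gamma$ for all $i$, then~\eqref{eq:E-bound} is an equality, and so is~\eqref{eq:y-bound} for $k=0$.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For every $a\in\C$ and $L\ge2$, $\alpha_L(\lambda,a)\le L\,\eper(\lambda)+C$.
\end{prop}

\begin{proof}
The matrix $W=W(r^N)$ has nonnegative entries and eigenvalues $e^{\pm\mu-Ns}$. Thus
\begin{equation}\label{eq:trW}
\tr W^L=\Lambda^L(1+e^{-2L\mu})\,,
\end{equation}
and $P=P(r^N)$ satisfies $|P|\le C\Lambda^L$. The second column of $W$ is at most $r^N$ times the first, and the second row is at most the first. The second diagonal entry of $W^L$ is therefore at most $r^N$ times the first. Consequently
\begin{equation}\label{eq:P-tail}
|P|\le(1+|a|^Nr^N)\tr W^L\le(1+Ce^{-2s})\Lambda^L,\qquad s\ge0\,.
\end{equation}

Let $(t,\chi)$ be any joint eigenvalue and fix $s$ with $\Pi\ne0$. If $\max_k|y_k|\le2^{-N-1}$, then $|I(y)|\ge1/2$, and~\eqref{eq:functional} gives $\psi(s)\le C$. Otherwise~\eqref{eq:y-bound} gives $\psi\le Lf+K*\psi+C$ at $s$. In both cases
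\begin{equation*}
\psi\le(Lf+K*\psi)^++C\,,
\end{equation*}
and this is trivial where $\Pi=0$. By Lemma~\ref{lem:obstacle}(i), $\psi\le L\varphi+C$.

We need a better bound for large $s$. Since $K*\psi\le CL$ and $L\ge2$, estimate~\eqref{eq:f-bound} provides $s_0>0$, independent of $L$ and $t$, such that
\begin{equation}\label{eq:tail}
\varphi(s)=0\quad\text{and}\quad Lf(s)+K*\psi(s)\le-2s,\qquad s\ge s_0\,.
\end{equation}
If $s\ge s_0$ and $\psi(s)>0$, then $|y_k|\le|a|e^{-2s}$ for all $k$. After increasing $s_0$, \eqref{eq:functional} and~\eqref{eq:P-tail} give $\psi(s)\le Ce^{-2s}$ for all $s\ge s_0$. Hence
\begin{equation*}
\int_\R\psi\,e^s\,ds\le\int_{-\infty}^{s_0}(L\varphi+C)e^s\,ds+C\le L\int_\R\varphi\,e^s\,ds+C\,.
\end{equation*}
Inserting this in~\eqref{eq:E-bound} completes the proof.
\end{proof}

\subsection{The lower bound}

In this subsection $a=1$ and $\chi=1$. We follow an eigenvalue from $\lambda=0$, and we regard $x_k$ as a function of $r>0$ so that $\lambda=0$ is allowed. If $t\in\cS_\lambda$ has real coefficients, then
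\begin{equation*}
y_0=\frac{(\lambda r^2)^L}{|t(x_0)|^2}\ge0\,.
\end{equation*}

\begin{defn}\label{def:admissible}
A polynomial $t\in\cS_\lambda$ is \emph{admissible} if it has real coefficients, $|\arg\zeta_i|<\gamma$ for all $i$, and $\sup_{r>0}y_0<2$.
\end{defn}

\begin{lem}\label{lem:barrier}
For every $\lambda_0\in(0,1)$ there is $L_0$ with the following property. Let $L\ge L_0$ and $0<\lambda\le\lambda_0$. Suppose that $t\in\cS_\lambda$ has real coefficients, that $|\arg\zeta_i|\le\gamma$ for all $i$, and that $(\lambda r^2)^L\le2|t(x_0)|^2$ for all $r>0$. Then $t$ is admissible and $\Pi\ge\Lambda^L/2$.
\end{lem}

\begin{proof}
In this proof constants depend only on $N$. By hypothesis $t(x_0)$ and $t(x_{-1})$ never vanish, so the arguments $\phi_i=\arg\zeta_i$ satisfy $|\phi_i|<\gamma$. Fix $r>0$ and put
\begin{equation*}
\xi_i=\min\bigl\{r|\zeta_i|,\,(r|\zeta_i|)^{-1}\bigr\},\qquad S=\sum_i\xi_i,\qquad M=\prod_i\max\{1,r|\zeta_i|\}\,.
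\end{equation*}
Since $\prod_i\zeta_i=1+\lambda^L$, we have $M\ge r^L$. With $g_\xi(\vartheta)=\log|1-\xi e^{i\vartheta}|$,
\begin{equation*}
\log|t(x_k)|=\log M+\sum_ig_{\xi_i}\bigl(\phi_i+(2k+1)\gamma\bigr)\,.
\end{equation*}
For $0<\xi\le1$, the function $g_\xi$ is even and increases on $[0,\pi]$. It satisfies $g_\xi(2\gamma)\ge-C\xi$ and $g_\xi(2\gamma)-g_\xi(\gamma)\ge2c\,\xi$.

Let $k\notin\{-1,0\}$. Each term of the sum for $x_k$ is at least $g_{\xi_i}(2\gamma)$. Each term of the sum for $x_0$ is at most $g_{\xi_i}(2\gamma)$, and it is at most $g_{\xi_i}(\gamma)$ when $\phi_i\le0$. Because $t$ is real, the indices with $\phi_i\le0$ carry at least half of $S$. It follows that
\begin{equation*}
\log\frac{M}{|t(x_k)|}\le CS,\qquad\log\frac{|t(x_k)|}{|t(x_0)|}\ge cS\,.
\end{equation*}
In particular $|t(x_k)|\ge|t(x_0)|$. Eliminating $S$ and setting $2\eta=c/(c+C)$, we also get
\begin{equation*}
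\frac{|t(x_0)|}{|t(x_k)|}\le\Bigl(\frac{|t(x_0)|}{M}\Bigr)^{2\eta}\le\Bigl(\frac{\lambda^L}{y_0}\Bigr)^{\eta}\,.
\end{equation*}
For $j\ne0$, at least one of the indices $j-1$ and $j$ lies outside $\{-1,0\}$. Therefore
\begin{equation*}
|y_j|\le y_0^{1-\eta}\lambda^{\eta L}\le2\lambda_0^{\eta L},\qquad j\ne0\,.
\end{equation*}
If $L_0$ is large enough, then $|I(y)-(1-y_0)|\le1/2$. Now $\Pi>0$, since its factors in~\eqref{eq:psi} are positive or form conjugate pairs. Also $P\ge\Lambda^L$ by~\eqref{eq:trW}. The functional relation gives
\begin{equation*}
0<\frac{\Lambda^L}{\Pi}\le\frac P\Pi=I(y)\le\frac32-y_0\,.
\end{equation*}
Hence $y_0<3/2$ and $\Pi\ge2\Lambda^L/3$, for every $r>0$.
\end{proof}

\begin{lem}\label{lem:existence}
If $\lambda_0\in(0,1)$ and $L\ge L_0$, then $\cS_{\lambda_0}$ contains an admissible polynomial.
\end{lem}

\begin{proof}
For $\lambda\in[0,\lambda_0]$, let $n(\lambda)$ be the number of admissible elements of $\cS_\lambda$, counted with multiplicity. We show that $n(\lambda)$ is odd.

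At $\lambda=0$ we have $\sft(x)=\prod_j(1+x\sigma_j\sigma_{j+1}^{-1})$, so every $\zeta_i$ is an $N$-th root of unity. The only element of $\cS_0$ with $|\arg\zeta_i|\le\gamma$ for all $i$ is $(1+x)^L$, which is admissible. It arises from the $N$ constant spin configurations, whose span meets $\{\Omega=1\}$ in a line. Thus $n(0)=1$.

Let $\lambda_m\to\lambda$ in $[0,\lambda_0]$, and let real polynomials $t_m\in\cS_{\lambda_m}$ converge to $t\in\cS_\lambda$. Their zeros then converge. If $t$ is admissible, then $(1+r)^L/|t_m(x_0)|$ converges uniformly in $r$, so $t_m$ is admissible for large $m$. Conversely, suppose that $t_m$ is admissible for infinitely many $m$. Then $t$ satisfies the non-strict conditions of Lemma~\ref{lem:barrier}. It is admissible by that lemma if $\lambda>0$, and by the preceding paragraph if $\lambda=0$.

By Lemma~\ref{lem:symmetry}(i), for $\lambda'$ near $\lambda$ the elements of $\cS_{\lambda'}$ form clusters around the distinct elements $t$ of $\cS_\lambda$. The size of a cluster is the multiplicity of $t$. If $t$ is not real, its cluster has no real member. If $t$ is real, its cluster is invariant under conjugation, so the number of real members has the same parity as the size. We have just seen that these real members are admissible exactly when $t$ is. The parity of $n$ is therefore locally constant on $[0,\lambda_0]$, and hence constant.
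\end{proof}

\begin{prop}\label{prop:lower}
For every $\lambda>0$ and $L\ge2$, $\alpha_L(\lambda,1)\ge L\,\eper(\lambda)$.
\end{prop}

\begin{proof}
First let $\lambda<1$. For large $L$, Lemma~\ref{lem:existence} provides an admissible $t\in\cS_\lambda$. Lemma~\ref{lem:barrier} gives $\psi\ge-\log2$. Equality in~\eqref{eq:y-bound} for $k=0$, together with $y_0<2$, gives $\psi\ge Lf+K*\psi-\log2$. By Lemma~\ref{lem:obstacle}(ii), $\psi\ge L\varphi-C$.

For $s\ge s_0$, \eqref{eq:y-bound} and~\eqref{eq:tail} give $|y_k|\le2e^{-2s}$. Since $P\ge\Lambda^L$, the functional relation yields $\psi(s)\ge-Ce^{-2s}$ there. Equality in~\eqref{eq:E-bound} now shows that
\begin{equation*}
t'(0)\ge L\,\eper(\lambda)-C\,.
\end{equation*}
Thus $-H_L(\lambda,1)$ has an eigenvalue of at least this size on $\{\Omega=1\}$.

The functions $\mu$ and $V$ are unchanged under $\lambda\mapsto1/\lambda$. Hence $\eper(\lambda)=\lambda\,\eper(1/\lambda)$ by~\eqref{eq:eper} and~\eqref{eq:eopen-mu}, and Lemma~\ref{lem:symmetry}(ii) extends the conclusion to $\lambda>1$. For $\lambda\ne1$, the limit of $\alpha_L(\lambda,1)/L$ is therefore at least $\eper(\lambda)$. The sequence is nonincreasing by Proposition~\ref{prop:real}, so the claimed inequality holds for every $L\ge2$. For fixed $L$, both of its sides are continuous in $\lambda$. It therefore holds at $\lambda=1$ as well.
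\end{proof}

\subsection{The thermodynamic limit}\label{sec:proof-energy}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Part (i) is the combination of Propositions~\ref{prop:upper} and~\ref{prop:lower}. For $a>0$, these propositions and~\eqref{eq:convex} give
\begin{equation*}
L\,\eper(\lambda)+C\ge\alpha_L(\lambda,a)\ge2\alpha_L(\lambda,1)-\alpha_L(\lambda,1/a)\ge L\,\eper(\lambda)-C\,,
\end{equation*}
which is (ii).

For (iii), put $u_L(a)=\alpha_L(\lambda,a)-L\,\eper(\lambda)$. The number $\alpha_L$ is the logarithm of the spectral radius of $e^{-H_L}$, which is holomorphic in $a$. Hence $u_L$ is subharmonic on $\C$ by Vesentini's theorem~\cite[Section~6.4]{Ransford1995}. Fix $R>0$. We have $u_L(1)\ge0$, and $u_L\le C$ on the disc $|a-1|\le3R$. On this disc the Poisson--Jensen formula gives
\begin{equation*}
C-u_L=h_L+\int G(\cdot,b)\,dm_L(b),\qquad h_L(1)+\int G(1,b)\,dm_L(b)\le C\,,
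\end{equation*}
where $h_L\ge0$ is harmonic, $m_L$ is a positive measure and $G$ is the Green function. Let $\|\cdot\|$ be the norm of $L^2([1-R,1+R])$. Harnack's inequality gives $\|h_L\|\le C$. We also have $\|G(\cdot,b)\|\le C\,G(1,b)$, by square integrability of the logarithm if $|b-1|\le2R$, and by Harnack's inequality otherwise. Thus $\|u_L\|\le C$, and $\sum_L\|u_L/L\|^2<\infty$. It follows that $u_L/L\to0$ almost everywhere on $[1-R,1+R]$.
\end{proof}

\subsection{Comparison with the open chain}\label{sec:anomaly}

\begin{proof}[Proof of Theorem~\ref{thm:anomaly}]
By~\eqref{eq:phi}, $\varphi\ge f^+$, and $\varphi=0$ if $f\le0$. Hence $\eper\ge\eop$, with strict inequality exactly when $\sup f>0$. By~\eqref{eq:f}, this is condition~\eqref{eq:criterion}.

Since $f$ is unchanged under $\lambda\mapsto1/\lambda$, we may assume that $\lambda\le1$. Then $\eps(p)=|1+\lambda^{N/2}e^{ip}|^{2/N}$ and $\langle\log\eps\rangle=0$. The inequality $\rho^2-2\rho\eps\cos\gamma+\eps^2\ge\eps^2\sin^2\gamma$ gives $f\le\log(\lambda/\sin^2\gamma)$. This proves equality when $\lambda\le\sin^2\gamma$.

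For the other condition take $\rho=\cos\gamma$, divide the argument of the logarithm by $\eps$ and apply Jensen's inequality:
\begin{equation}\label{eq:jensen}
\sup f\ge\log\lambda-\log\Bigl(\sin^2\gamma+\langle\eps\rangle-1+\bigl(\langle\eps^{-1}\rangle-1\bigr)\cos^2\gamma\Bigr)\,.
\end{equation}
By Parseval's identity and Gauss's summation formula,
\begin{equation*}
\langle\eps^{\pm1}\rangle-1=\sum_{j\ge1}\binom{\pm1/N}{j}^2\lambda^{Nj}\le\delta_\pm\lambda^N,\qquad
\delta_\pm=\frac{\Gamma(1\pm2/N)}{\Gamma(1\pm1/N)^2}-1\,.
\end{equation*}
The numbers $\delta_\pm$ decrease with $N$, because $z\mapsto\langle|1+e^{ip}|^{2z}\rangle$ is convex and has its minimum at $0$. For $N=3,4,5$, the pair $(\delta_+,\delta_-)$ is bounded by $(0.133,0.462)$, $(0.079,0.181)$ and $(0.053,0.099)$, respectively. Hence $\delta_++\delta_-\cos^2\gamma<1/4$ for all $N\ge3$. By~\eqref{eq:jensen}, $\sup f>0$ whenever $\lambda\ge\sin^2\gamma+\lambda^N/4$. This includes $\lambda=1$, since $\sin^2\gamma\le3/4$.
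\end{proof}

\section{Example: The self-dual point}\label{sec:selfdual}

We now take $\lambda=1$, which is the case computed in~\cite{AB2018}. Then
\begin{equation}\label{eq:mu-selfdual}
\mu(s)=Ns+2\log\frac{1+\sqrt{1+4e^{-Ns}}}2=Ns-\sum_{k\ge1}\frac1k\binom{2k}k\bigl(-e^{-Ns}\bigr)^k\,,
\end{equation}
where the series converges for $e^{Ns}>4$. Moreover $\mu'=N\tanh(\mu/2)$. Thus $\mu$ is increasing and $\mu'/\mu$ is strictly decreasing.

\subsection{Solution of the obstacle problem}

Put $\theta=1-1/N$, $\varrho=\theta^\theta N^{-1/N}$ and
\begin{equation}\label{eq:B}
B(z)=\sqrt{\frac{2\pi}N}\;\frac{\Gamma(1+z)\,\varrho^z}{\Gamma(\frac12+\theta z)\,\Gamma(1+z/N)}\,.
\end{equation}

\begin{lem}\label{lem:WH}
There is a positive measure $\nu$ on $(0,\infty)$, with mass less than one and finite first moment, such that $1-\int e^{-zh}\,d\nu(h)=B(z)$ for $\re z\ge0$. If $T_\pm g(s)=\int g(s\pm h)\,d\nu(h)$, then
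\begin{equation}\label{eq:WH}
g-K*g=(1-T_-)(1-T_+)g
\end{equation}
for every continuous function $g$ of at most linear growth.
\end{lem}

\begin{proof}
Let $(S_n)$ be the random walk with step density $K/\kappa$. Let $n_+$ be the first time at which it is positive, and set $\nu(dh)=\mathbb E[\kappa^{n_+};S_{n_+}\in dh]$. The mass of $\nu$ is at most $\kappa$. For a symmetric walk with a density, the Wiener--Hopf factorization~\cite[Section~XVIII.3]{Feller1971} states that $\delta_0-K=(\delta_0-\nu)*(\delta_0-\check\nu)$, where $\check\nu$ is the reflection of $\nu$.

Let $B_0(z)=1-\int e^{-zh}\,d\nu(h)$. On the imaginary axis, $B_0(z)B_0(-z)$ equals~\eqref{eq:symbol}. So does $B(z)B(-z)$, by the reflection formula. Stirling's formula shows that $B(z)\to1$ as $z\to\infty$ with $\re z\ge0$. Both $B$ and $B_0$ are therefore bounded and bounded away from zero in this half-plane. The quotient $B_0(z)/B(z)$, extended by $B(-z)/B_0(-z)$ to the left half-plane, is entire and bounded. It is constant, and it equals $1$ at $z=0$. Finally $\int h\,d\nu(h)=B'(0)<\infty$, which justifies~\eqref{eq:WH}.
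\end{proof}

\begin{prop}\label{prop:V}
The function $Q=(1-T_+)\mu$ has exactly one zero $s_*$. It is negative before $s_*$ and positive after it, and $V=\sum_{n\ge0}T_+^nQ^+$.
\end{prop}

\begin{proof}
By strict log-concavity of $\mu$, the function
\begin{equation*}
\frac{Q(s)}{\mu(s)}=1-\int\frac{\mu(s+h)}{\mu(s)}\,d\nu(h)
\end{equation*}
is strictly increasing, and it tends to $B(0)>0$ as $s\to\infty$. Hence $Q^+$ is nondecreasing, and $(1-T_-)Q^+\ge0$. If $Q$ were nonnegative, \eqref{eq:WH} would give $f\le0$, contrary to Theorem~\ref{thm:anomaly}. This proves the assertion on the sign of $Q$.

Let $\widetilde V=\sum_nT_+^nQ^+$. Then $\widetilde V-\mu=\sum_nT_+^nQ^-$ is nonnegative, bounded and continuous, and it vanishes on $[s_*,\infty)$. On the other hand, $\widetilde V-K*\widetilde V=(1-T_-)Q^+$ is nonnegative and vanishes on $(-\infty,s_*]$. Thus $\widetilde V$ solves~\eqref{eq:obstacle}, and $\widetilde V=V$.
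\end{proof}

\subsection{Evaluation of the energy}

\begin{proof}[Proof of Theorem~\ref{thm:selfdual}]
Put $w(s)=4^{N-1}\varrho^Ne^{-Ns}$. From~\eqref{eq:B},
\begin{equation*}
\frac{NB'(0)}{B(0)}=\log\bigl(4^{N-1}\varrho^N\bigr),\qquad
\binom{2k}k\frac{B(Nk)}{B(0)}=c_k\bigl(4^{N-1}\varrho^N\bigr)^k\,.
\end{equation*}
The operator $1-T_+$ multiplies $e^{-Nks}$ by $B(Nk)$, and it sends $Ns$ to $Q_0(s)=-B(0)\log w(s)$. Applying it to~\eqref{eq:mu-selfdual} gives $Q(s)=-B(0)J(w(s))$ for large $s$.

The closed expression in~\eqref{eq:mu-selfdual} is holomorphic for $|\operatorname{Im}s|<\gamma$. In any smaller strip, $\mu-Ns=O(e^{-N\re s})$ as $\re s\to\infty$. Hence $Q$ and $s_1\mapsto\int_{s_1}^\infty(Q-Q_0)e^s\,ds$ are real analytic on $\R$. This gives the continuation of $J$. Its only zero is $w_*=w(s_*)$, by Proposition~\ref{prop:V}.

For large $s_1$ and $w=w(s_1)$, termwise integration gives
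\begin{align*}
-\int_{-\infty}^{s_1}Q_0\,e^s\,ds+\int_{s_1}^\infty(Q-Q_0)\,e^s\,ds
&=B(0)e^{s_1}\Bigl(N+\log w+\sum_{k\ge1}\frac{c_k(-w)^k}{k(1-Nk)}\Bigr)\\
&=B(0)e^{s_1}\bigl(J(w)+NF(w)\bigr)\,.
\end{align*}
The left side is analytic in $s_1$, so this identity continues $F$ along $(0,\infty)$. At $s_1=s_*$ it becomes
\begin{equation*}
\int_\R(Q^+-Q_0)\,e^s\,ds=NB(0)e^{s_*}F(w_*)\,.
\end{equation*}
By Proposition~\ref{prop:V}, $(1-T_+)(V-Ns)=Q^+-Q_0$. The last integral therefore equals $B(1)\int(V-Ns)e^s\,ds$. Using~\eqref{eq:eper}, \eqref{eq:eopen-mu} and $e^{s_*}=4^\theta\varrho\,w_*^{-1/N}$, we obtain
\begin{equation*}
\eper(1)=\frac{N\sin\gamma}\pi\,\frac{B(0)}{B(1)}\,e^{s_*}F(w_*)
=\frac{\Gamma(1/N)\sin\gamma}{\pi}\cdot\frac{4^\theta\,\Gamma(\theta+\frac12)}{\sqrt\pi}\cdot w_*^{-1/N}F(w_*)\,.
\end{equation*}
The first factor is $1/\Gamma(\theta)$ by the reflection formula. The second is $2\Gamma(2\theta)/\Gamma(\theta)$ by the duplication formula. This is~\eqref{eq:selfdual}.
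\end{proof}

\subsection{Numerical values}

Table~\ref{tab:values} compares a numerical evaluation of~\eqref{eq:selfdual} with the extrapolations from finite rings in~\cite[Table~I]{AB2018}. The two agree to within $3\times10^{-4}$. These values are not used in the proofs.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\hline
$N$&3&4&5&6&8&10&20\\ \hline
$\eper(1)$, from~\eqref{eq:selfdual}&1.1542&1.2221&1.3281&1.4193&1.5482&1.6312&1.8080\\
Extrapolation~\cite{AB2018}&1.1544&1.2219&1.3280&1.4192&1.5482&1.6312&1.8080\\
$\eop(1)$&1.1321&1.0787&1.0525&1.0375&1.0220&1.0145&1.0038\\ \hline
\end{tabular}
\caption{Minus the ground state energy per site at $\lambda=1$.}
\label{tab:values}
\end{table}

\end{document}
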